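# A short proof of Looijenga's theorem on the arc complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Looijenga's theorem gives a continuous equivariant bijection from the arc complex of a pointed surface onto a quotient of the product of the augmented Teichmüller space and a closed simplex. We give a short proof, with markings and with vanishing circumferences allowed. The bijection comes from Strebel's theorem, as usual. Continuity is derived from two elementary estimates for the hyperbolic metric of a surface glued from flat strips.

## Introduction

Let $S$ be a closed surface and $P\subset S$ a finite set. A point of the arc complex $A$ of $(S,P)$ is a system of disjoint arcs with ends in $P$, carrying positive weights of sum one. Replacing each arc by an infinite flat strip whose width is its weight produces a Riemann surface. If the arcs fill $S$, this is a complex structure on $S$. Harer, Mumford and Thurston [6] deduced from Strebel's work that the filling systems parametrize the product of the Teichmüller space $\mathcal T$ and the simplex $\Delta_P$ spanned by $P$.

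If the arcs do not fill, only part of $S$ receives a complex structure. Kontsevich [9] used the fact that this part is a union of components of a limiting stable curve. Looijenga's main theorem [10, (8.6)] makes this precise on all of $A$: the strip construction is a continuous equivariant bijection from $A$ onto a quotient $|K_\bullet\mathcal T|$ of $\overline{\mathcal T}\times\Delta_P$, where $\overline{\mathcal T}$ is the augmented Teichmüller space. We state it as (2.3), together with its consequence for the Deligne–Mumford compactification.

The difficulty is continuity. Looijenga introduces stable ribbon graphs, blows up $A$, and constructs a family of stable curves over the result. Zvonkine [17] goes the other way. He proves that Strebel differentials form a continuous section of the bundle of quadratic differentials over the Deligne–Mumford compactification, and obtains the statement for orbit spaces and positive circumferences. Mondello's survey [12] sketches an argument of this kind with markings and arbitrary circumferences (for the metric topology on $A$, which we do not consider). On that route one must show that Strebel differentials on degenerating curves tend to a Strebel differential, and then follow their critical graphs. The hyperbolic construction of Bowditch and Epstein [3], for which see also [2], concerns a different map.

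The point of the present proof is that the limiting stable curve need not be determined. Upper bounds for hyperbolic lengths show that a limit exists along a subsequence. The same bounds make the uniformizing maps a normal family, and their limit identifies the components that survive in the quotient. Everything happens on one fixed surface in fixed coordinates. We need no stable ribbon graphs, blow-ups, families of nodal curves or limits of quadratic differentials, and we assume neither the Harer–Mumford–Thurston theorem nor any result of [10]. Beyond textbook material we use the standard description of $\overline{\mathcal T}$ and, for bijectivity only, Strebel's theorem on a single Riemann surface.

Several ingredients are borrowed. The map and the idea of sorting edges by their rate of decay are in [10]; the latter also underlies the screens of Penner and McShane [13]. Lemma (3.2) is the classical comparison of the hyperbolic and quasihyperbolic metrics. Lemma (3.3) is an explicit case of Minsky's estimate for expanding annuli [11]. Comparing flat and hyperbolic metrics one scale at a time is in the spirit of Rafi [14].

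Section 1 describes the target. Section 2 defines the map, states the theorem and proves bijectivity. Section 3 contains the two estimates and section 4 applies them to a sequence in a simplex. Section 5 completes the proof. It ends with an example showing that the intermediate theorem [10, (11.5)], which we bypass, does not hold as stated.

Throughout, $S$ is connected, oriented and of genus $g$, the set $P$ is nonempty, and $S^*:=S-P$ has negative Euler characteristic. The mapping class group, fixing $P$ pointwise, is $\Gamma$. A Riemann surface is *of finite type* if it is the complement of a finite set in a compact, possibly disconnected one. Embeddings and complex structures respect orientations. Standard facts on curves, arcs and isotopies [5] are used freely.

## 1. Augmented Teichmüller space and its quotients

**(1.1)** A *multicurve* is a possibly empty union of disjoint, pairwise nonisotopic circles in $S^*$, none of which bounds a disk in $S$ with at most one point of $P$.

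Any finite union $M$ of disjoint circles in $S^*$ *reduces* to a multicurve $L$. First discard the null-homotopic circles; they lie in disjoint disks that miss the union $M'$ of the others. Then discard the circles around a single point of $P$, and keep one circle in each remaining isotopy class. The components of $S^*-L$ are the components of $S^*-M'$ of negative Euler characteristic, with collars added. In particular, every loop in $S^*-L$ is freely homotopic to a loop that misses $M$.

**(1.2)** A point $t$ of $\overline{\mathcal T}$ is a multicurve $L$ together with a complex structure of finite type on $S^*-L$, up to isotopy. The points with $L=\emptyset$ form $\mathcal T$. To define the neighborhoods of $t$, complete $L$ to a pants decomposition and give the curves of $L$ length zero. Then require that all Fenchel–Nielsen lengths, and the twists along the curves not in $L$, be close to those of $t$. For the once-pointed torus this is the horocyclic topology, as specified in [10] after (8.6).

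We use the following standard facts [1], [7], [8], [16]. Here $\mathbb D$ is the unit disk.

(a) The space $\overline{\mathcal T}$ is metrizable, $\mathcal T$ is dense in it, and $\Gamma\backslash\overline{\mathcal T}$ is the Deligne–Mumford compactification $\overline{\mathfrak M}$ of $\mathfrak M=\Gamma\backslash\mathcal T$.

(b) Let $t_n\in\mathcal T$ converge to $t$, and let $W$ be a component of $S^*-L$ with the complex structure given by $t$. Then the Fuchsian representations $\rho_n:\pi_1(S^*)\to\operatorname{Aut}(\mathbb D)$ of the $t_n$ can be conjugated so that their restrictions to $\pi_1(W)$ converge to a Fuchsian representation uniformizing $W$.

For $t\in\mathcal T$ and a loop $\gamma$ in $S^*$, let $\ell_t(\gamma)$ be the infimum of the hyperbolic lengths of the loops freely homotopic to $\gamma$.

**(1.3) Lemma.** *Let $t_n\in\mathcal T$ and let $L$ be a multicurve. Suppose that $\ell_{t_n}(\beta)\to0$ for every circle $\beta$ of $L$, and that $\ell_{t_n}(\gamma)$ is bounded for every loop $\gamma$ in $S^*-L$. Then a subsequence converges to a point of $\overline{\mathcal T}$ with multicurve $L$.*

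*Proof.* Complete $L$ to a pants decomposition. Each added curve $\gamma$ is crossed essentially by a simple closed curve $\gamma'$ that misses the other pants curves. Both have bounded length. By the collar lemma, the length of $\gamma$ is bounded away from zero. The twist along $\gamma$ is then bounded, for otherwise the length of $\gamma'$ would be unbounded [4, §§3.3, 4.1]. So the lengths and twists of the added curves converge along a subsequence, the lengths to positive limits. ∎

**(1.4)** Let $Q\subset P$ be nonempty. A *$Q$-piece* is a pair $(Y,j)$ with the following properties.

1. $Y$ is a Riemann surface of finite type, some of whose punctures are labeled bijectively by $Q$. Every component has a labeled puncture and negative Euler characteristic.
2. $j:Y\to S^*$ is an embedding that takes each labeled puncture to its label and is injective on the fundamental group of each component.

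We identify $Q$-pieces that differ by an isomorphism of $Y$ and an isotopy of $j$. Unlabeled ends may move during the isotopy, so adding collars to $j(Y)$ makes no difference.

The *$Q$-part* of $t\in\overline{\mathcal T}$ is the $Q$-piece formed by the components of $S^*-L$ that have a puncture in $Q$. Every $Q$-piece arises in this way. Indeed, retract the unlabeled ends until $j(Y)$ is bounded by disjoint circles, reduce these to a multicurve, and put any structure of finite type on the other components.

Thus the $Q$-pieces form a quotient space $K_Q\mathcal T$ of $\overline{\mathcal T}$. They are the marked $Q$-minimal curves of [10] in other words: such a curve is obtained by collapsing each component of $S-(j(Y)\cup Q)$ to a point and recording its genus.

The space $|K_\bullet\mathcal T|$ consists of the pairs made of a point $\lambda\in\Delta_P$ and a $(\operatorname{supp}\lambda)$-piece. It carries the quotient topology for the map
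$$\kappa:\overline{\mathcal T}\times\Delta_P\to|K_\bullet\mathcal T|$$
that replaces $t$ by its $(\operatorname{supp}\lambda)$-part. Its orbit space $|K_\bullet\mathfrak M|$ is a quotient of $\overline{\mathfrak M}\times\Delta_P$.

## 2. The arc complex

**(2.1)** An *arc* is an embedded arc or loop in $S$ that meets $P$ exactly in its ends and does not bound an open disk in $S^*$. A simplex of $A$ is a system of pairwise nonisotopic arcs, disjoint outside $P$, taken up to isotopy. The maximal simplices are the triangulations of $S$ with vertex set $P$, self-folded triangles allowed. They fall into finitely many $\Gamma$-orbits. As in [10], $A$ has the weak topology: a map on $A$ is continuous if it is so on every closed simplex.

A point $a\in A$ assigns weights $a(e)>0$ of sum one to the arcs $e$ of a system. Define $\lambda(a)\in\Delta_P$ by letting $2\lambda_p(a)$ be the total weight of the arc ends at $p$. Its support $Q$ is the set of end points of the arcs.

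**(2.2)** For each arc $e$ of $a$ take a strip
$$R_e=[0,1]\times\mathbb R\ni(x,y),\qquad\text{with complex coordinate } z=a(e)x+iy.$$
Its middle line $x=\frac12$ stands for $e$, and its halves $y\ge0$ and $y\le0$ for the two ends of $e$. The ends at a point $q\in Q$ are cyclically ordered. Glue the corresponding half strips side to side in this order, preserving $|y|$, into a half-infinite cylinder of circumference $2\lambda_q(a)$. The transition maps have the form $z\mapsto\pm z+\text{const}$.

The result is a Riemann surface $F(a)$ of finite type whose punctures are labeled by $Q$. The segments $e^*=[0,1]\times\{0\}$ form a graph in it, whose vertices we call *the vertices*. The metric $|dz|$ is complete, and flat away from the vertices. At a vertex of valency $k$ it has cone angle $k\pi$.

The complement of the vertices in $F(a)\cup Q$ is a thickening of the graph of middle lines. So it is identified, uniquely up to isotopy, with an open regular neighborhood $U$ of the union of the arcs in $S$. A vertex of valency $k$ corresponds to a boundary circle of $U$ that runs along $k$ sides of arcs. Call the vertex *ordinary* if this circle bounds a disk in $S^*$. In that case $k\ge3$, because no arc is trivial and no two are isotopic.

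Let $Y(a)$ be $F(a)$ with the nonordinary vertices removed. Adding the disks just mentioned to $U-Q$ gives an embedding $j_a:Y(a)\to S^*$. No boundary circle of its image is null-homotopic, so $j_a$ is injective on fundamental groups. A component of $Y(a)$ with $b$ strips and $v$ ordinary vertices has Euler characteristic $v-b$, which is negative since $3v\le2b$. Hence $(Y(a),j_a)$ is a $Q$-piece, and together with $\lambda(a)$ it defines a point $\Psi(a)\in|K_\bullet\mathcal T|$. This is the map of [10, §8], where $F(a)\cup Q$ appears as the normalization of the minimal curve.

**(2.3) Theorem** (Looijenga). *The map $\Psi:A\to|K_\bullet\mathcal T|$ is a continuous $\Gamma$-equivariant bijection over $\Delta_P$. It induces a homeomorphism $\Gamma\backslash A\to|K_\bullet\mathfrak M|$, so that $\Gamma\backslash A$ is a quotient of $\overline{\mathfrak M}\times\Delta_P$.*

By construction $\Psi$ is equivariant and lies over $\Delta_P$. We prove bijectivity now and the rest in section 5.

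**(2.4) Theorem** (Strebel [15, Theorems 23.2 and 23.5]). *Let $C$ be a compact connected Riemann surface, let $Q\neq\emptyset$ and $B$ be disjoint finite subsets with $\chi(C-Q-B)<0$, and prescribe a positive number for each $q\in Q$. There is exactly one quadratic differential on $C$, holomorphic outside $Q\cup B$, with double poles at $Q$ and at most simple poles at $B$, that has the following property. Its zeros, the points of $B$ and its nonclosed horizontal trajectories in $C-Q-B$ form a finite graph, whose complement in $C-Q$ consists of half-infinite flat cylinders, one around each $q$, with the prescribed circumferences.*

The vertices of this graph are the points of $B$ and the zeros. A zero has valency at least three.

**(2.5) Proposition.** *The map $\Psi$ is bijective.*

*Proof.* Let $\lambda\in\Delta_P$ have support $Q$ and let $(Y,j)$ be a $Q$-piece. Apply (2.4) to the compactification of each component of $Y$, with circumferences $2\lambda_q$ and with $B$ the set of unlabeled punctures. The vertical rays from the vertices cut $Y$ into strips, one for each edge, of total width one. The embedding $j$ carries their middle lines to paths with ends in $Q$ and disjoint interiors.

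Since $j$ is injective on fundamental groups, a small loop around a vertex is null-homotopic in $S^*$ exactly when that vertex is not in $B$. Suppose one of the paths were trivial or two were isotopic. Then an innermost monogon or bigon would give such a vertex of valency at most two, which is impossible. So the paths, weighted by the widths, define a point $a\in A$. Its ordinary vertices are those not in $B$. Hence $(Y(a),j_a)=(Y,j)$ and $\lambda(a)=\lambda$.

Conversely, for any $a\in A$ the differential $dz^2$ on $Y(a)$ has the property in (2.4). Its graph has the same vertices as in (2.2), because ordinary vertices are zeros. By uniqueness, the above construction applied to $\Psi(a)$ returns $a$. ∎

## 3. Two estimates

**(3.1)** In this section and the next we fix a closed maximal simplex $\sigma$, with set of arcs $E$ and interior $\sigma^\circ$. For $a\in\sigma^\circ$ all vertices are ordinary and $j_a$ is a homeomorphism onto $S^*$. In the coordinates $(x,y)$ the gluing does not depend on $a$. We therefore regard $S^*$ once and for all as the union of the strips $R_e$, $e\in E$. The coordinates $a(e)x+iy$ define a point $\Phi(a)\in\mathcal T$. Write $ds_a$ for its hyperbolic metric and $\ell_a$ for $\ell_{\Phi(a)}$.

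Put $u=\min(x,1-x)$. For any $w:E\to[0,\infty)$, define a continuous function on $S^*$ by
$$h_w=\max\bigl(w(e)u,\,|y|\bigr)\quad\text{on }R_e.$$
If $Z\subset E$ is the zero set of $w$, then $h_w$ vanishes exactly on the graph $G_Z$ made of all the vertices and the edges $e^*$ with $e\in Z$.

For $0<r<\frac12$, let $N_Z(r)$ be given by $|y|\le r$ in the strips of $Z$ and by $\max(u,|y|)\le r$ in the others. It is a closed regular neighborhood of $G_Z$, whose isotopy class does not depend on $r$.

**(3.2) Lemma.** *For $a\in\sigma^\circ$ we have, away from the vertices,*
$$ds_a\le\frac{2\,|a(e)\,dx+i\,dy|}{h_a}\quad\text{on }R_e.$$

*Proof.* The function $h_a$ is $1$-Lipschitz for the complete metric $|dz|$ and vanishes at the vertices. So a point $\xi$ has distance at least $h_a(\xi)$ from every vertex. The open Euclidean disk of that radius therefore maps to $S^*$ by a holomorphic local isometry centered at $\xi$. Apply the Schwarz–Pick lemma to this map. ∎

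**(3.3) Lemma.** *Let $a\in\sigma^\circ$, $Z\subset E$ and $0<s'<s$. Suppose that $a\le s'$ on $Z$ and $a\ge s$ on $E-Z$. Then every boundary circle $\beta$ of a regular neighborhood of $G_Z$ satisfies*
$$\ell_a(\beta)^2\,\log(s/s')\le16\pi\,|E|\,|\chi(S^*)|.$$

*Proof.* Let $s'/2<r<s/2$. The set $\{h_a\le r\}$ is given by $|y|\le r$ in the strips of $Z$. In the others it is given by $|y|\le r$ and $u\le r/a(e)$, where $r/a(e)<\frac12$. So it is a regular neighborhood of $G_Z$, and $\{h_a=r\}$ contains a circle isotopic to $\beta$.

This level set has flat length $2a(e)<4r$ in a strip of $Z$, and $8r$ in any other strip. Writing $ds_a=\mu|dz|$, we get from the Cauchy–Schwarz inequality
$$\frac{\ell_a(\beta)^2}{r}\le8\,|E|\int_{\{h_a=r\}}\mu^2\,|dz|.$$
Integrate over $r$. The flat gradient of $h_a$ has norm one almost everywhere, so the double integral on the right is at most the hyperbolic area $2\pi|\chi(S^*)|$. ∎

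## 4. Limits

**(4.1)** Let $a_n\in\sigma^\circ$ converge to $a\in\sigma$. Pass to a subsequence along which all ratios $a_n(e')/a_n(e)$ converge in $[0,\infty]$. Then $E$ splits into classes $E_1,\dots,E_m$ such that the limit is finite and positive when $e$ and $e'$ are in the same class, and zero when $e'$ is in a later class than $e$. Since the weights have sum one, $E_1$ is the support of $a$.

Choose $\frac12>r_1>\dots>r_m>0$ and put
$$Z_k=E_{k+1}\cup\dots\cup E_m,\qquad N_k=N_{Z_k}(r_k)\quad(1\le k\le m),\qquad N_0=S^*.$$
Each $N_k$ lies in the interior of $N_{k-1}$, and $N_m$ is a union of disjoint disks. Let $M=\partial N_1\cup\dots\cup\partial N_m$, and let $L$ be its reduction (1.1).

**(4.2) Proposition.** *A subsequence of $\Phi(a_n)$ converges to a point $t\in\overline{\mathcal T}$ with multicurve $L$.*

*Proof.* We check the hypotheses of (1.3). A circle of $L$ lies in $\partial N_k$ for some $k<m$, so its length tends to zero by (3.3) with $Z=Z_k$.

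Let $\gamma$ be a loop in $S^*-L$ that is not null-homotopic. By (1.1) we may assume that it is piecewise linear and misses $M$. Then it lies in $N_{k-1}-N_k$ for some $k\ge1$. Put
$$s_n=\max_{e\in E_k}a_n(e),\qquad w_n=\min(1,\,a_n/s_n).$$
There is a $\delta\in(0,1]$ such that $w_n\ge\delta$ on $E-Z_k$ for all $n$. Hence $h_{w_n}\ge\delta r_k$ outside $N_k$.

For large $n$ define $\phi_n:N_{k-1}\to S^*$ as follows. In every strip multiply $y$ by $s_n$. In the strips of $E_1\cup\dots\cup E_{k-1}$ also multiply $u$ by $s_n/a_n(e)\le1$, moving each point towards the nearer side. This makes sense because $N_{k-1}$ misses the middle lines of those strips. The map $\phi_n$ respects the gluing, and is homotopic to the inclusion by linear interpolation.

Now $\phi_n$ pulls back $|a_n(e)\,dx+i\,dy|$ to $s_n|w_n(e)\,dx+i\,dy|$, and $h_{a_n}$ to $s_nh_{w_n}$. The factor $s_n$ cancels in (3.2), so along $\gamma$
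$$\phi_n^*\,ds_{a_n}\le\frac{2\,|w_n(e)\,dx+i\,dy|}{h_{w_n}}\le\frac{2}{\delta r_k}\,|dx+i\,dy|.$$
The right side does not depend on $n$. Hence $\ell_{a_n}(\gamma)$ is bounded. ∎

**(4.3) Proposition.** *For such a limit $t$ we have $\kappa(t,\lambda(a))=\Psi(a)$.*

*Proof.* Let $Q$ be the support of $\lambda(a)$. We must show that the $Q$-part of $t$ is $(Y(a),j_a)$.

*The subsurface.* Let $\Omega\subset S^*-G_{Z_1}$ be the union of the open cylinders around the points of $Q$ and the open edges $e^*$, $e\in E_1$. The set $Q\cup(\Omega-N_1)$ consists of a disk around each point of $Q$ and a band along each arc of $E_1$. So it can serve as the neighborhood $U$ of (2.2). It misses $M$ and is bounded by circles of $M$. Therefore $j_a(Y(a))$ is a union of components of $S^*-M'$ of negative Euler characteristic. By (1.1) these are, up to collars, components of $S^*-L$, and they are exactly the ones with a puncture in $Q$.

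Fix a component $Y$ of $Y(a)$. Let $W\supset j_a(Y)$ be the corresponding component of $S^*-L$, with the complex structure of $t$. Since homotopic homeomorphisms are isotopic, it suffices to find an isomorphism $Y\to W$ that induces the same map on fundamental groups as $j_a$. We take the base point on an arc of $E_1$, put $\Pi=\pi_1(W)\subset\pi_1(S^*)$, and replace $\Omega$ by the component that contains the base point.

Let $Y'$ be $Y$ without its vertices. Collapsing the horizontal segments in the strips of $Z_1$, and keeping the coordinates $(x,y)$ in the others, defines a proper surjection $c:\Omega\to Y'$. Both surfaces retract by deformation onto the graph formed by the circles $|y|=1$ and the segments $|y|\le1$ of the arcs of $E_1$. On this graph $c$ merely contracts some intervals. So $c$ is a homotopy equivalence and $j_ac$ is homotopic to the inclusion $\Omega\subset S^*$. In particular, the image of $\pi_1(\Omega)$ in $\pi_1(S^*)$ is $\Pi$.

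*A limit of uniformizations.* Let $\tilde\Omega$ be the component of the preimage of $\Omega$ in the universal cover of $S^*$ that contains the base point. Then $\Omega=\Pi\backslash\tilde\Omega$. Let $D_n$ be a conformal isomorphism of the universal cover, with the structure $\Phi(a_n)$, onto $\mathbb D$, and let $\rho_n$ be its holonomy. By (1.2b) we can choose the $D_n$ so that $\rho_n|\Pi$ converges to a representation $\rho$ with $W=\rho(\Pi)\backslash\mathbb D$.

The functions $h_{a_n}$ converge uniformly to $h_a$, which is positive on $\Omega$. By (3.2), the maps $D_n|\tilde\Omega$ are therefore locally Lipschitz, uniformly in $n$, from $|dx+i\,dy|$ to the hyperbolic metric.

Fix $\xi\in\tilde\Omega$. For each $\gamma\in\Pi$, the hyperbolic distance from $D_n(\xi)$ to $D_n(\gamma\xi)=\rho_n(\gamma)D_n(\xi)$ is then bounded. So an accumulation point of $D_n(\xi)$ on $\partial\mathbb D$ would be fixed by all of $\rho(\Pi)$. This is impossible for a nonabelian Fuchsian group. By the Arzelà–Ascoli theorem, a subsequence of $D_n|\tilde\Omega$ converges locally uniformly to a $\rho$-equivariant map into $\mathbb D$. It descends to a map $f:\Omega\to W$ that induces the natural surjection $\pi_1(\Omega)\to\Pi$.

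*The limit gives an isomorphism.* Inside a strip of $E_1$, the map $D_n$ is holomorphic in $a_n(e)x+iy$, so $f$ is holomorphic in $a(e)x+iy$. In a strip of $Z_1$, the horizontal segment at height $y\ne0$ has hyperbolic length at most $2a_n(e)/|y|$ by (3.2). This tends to zero, so $f$ is constant on the segment.

Hence $f=\psi c$ for a continuous map $\psi:Y'\to W$ that is holomorphic off the sides of the strips. By Morera's theorem it is holomorphic on $Y'$. A small loop around an ordinary vertex is trivial in $\Pi$. So near such a vertex $\psi$ lifts to a bounded holomorphic function, and the singularity is removable. We obtain a holomorphic map $\psi:Y\to W$ that induces the same isomorphism of fundamental groups as $j_a$.

By the big Picard theorem, $\psi$ extends to the compactifications. The extension is nonconstant and sends punctures to punctures, because $\psi$ is injective on $\pi_1$. So $\psi$ is proper, of some degree $d\ge1$, and the Riemann–Hurwitz formula gives $\chi(Y)\le d\,\chi(W)$. Since $\chi(Y)=\chi(W)<0$, we have $d=1$. ∎

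## 5. Proof of the theorem

**(5.1)** *Proof of (2.3).* For a maximal simplex $\sigma$, let $\hat\sigma$ be the closure of the graph of $\Phi:\sigma^\circ\to\mathcal T$ in the metrizable space $\sigma\times\overline{\mathcal T}$. By (4.2), every sequence in the graph has a convergent subsequence, so $\hat\sigma$ is compact. The projection $\hat\sigma\to\sigma$ has compact dense image. It is therefore onto, and a quotient map. By (4.3),
$$\Psi(a)=\kappa(t,\lambda(a))\qquad\text{for all }(a,t)\in\hat\sigma.\tag{$*$}$$
The right side is continuous on $\hat\sigma$, so $\Psi|\sigma$ is continuous. Hence $\Psi$ is continuous, and by (2.5) it induces a continuous bijection $\Gamma\backslash A\to|K_\bullet\mathfrak M|$.

Now let $X$ be the disjoint union of the $\hat\sigma$, where $\sigma$ runs over representatives of the $\Gamma$-orbits of maximal simplices. It is compact. Consider the map
$$\theta:X\to\overline{\mathfrak M}\times\Delta_P,\qquad(a,t)\mapsto(\Gamma t,\lambda(a)).$$
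Its composite with the projection to $|K_\bullet\mathfrak M|$ is onto, by $(*)$ and (2.5). A point of $\mathfrak M\times\Delta_P$ is alone in its fiber of that projection, because the $Q$-part of a point of $\mathcal T$ is all of $S^*$. So the compact image of $\theta$ contains the dense set $\mathfrak M\times\Delta_P$. Thus $\theta$ is onto, and a quotient map.

It follows that $X\to|K_\bullet\mathfrak M|$ is a quotient map. By $(*)$ it factors as $X\to\Gamma\backslash A\to|K_\bullet\mathfrak M|$. The second arrow is then a bijective quotient map, that is, a homeomorphism. ∎

**(5.2) Example.** The sets $\hat\sigma$ replace the blown-up cells of [10], but we have not described the components of $t$ that $\kappa$ forgets. In [10, (10.3) and (11.5)] these are obtained by attaching half-infinite cylinders to the shrinking subgraph. This need not give the limit.

Take $g=0$ and $P=\{p_1,p_2,p_3,p_4,q\}$. Let the graph of the edges $e^*$ be a path with vertices $p_1,\dots,p_4$ and edge lengths $\varepsilon,\varepsilon,1-2\varepsilon$, with its only cylinder around $q$. The surface is $\{\operatorname{Im}z\ge0\}/2\mathbb Z$ with its boundary folded by $z\mapsto-z$. The function $\cos\pi z$ maps it isomorphically onto $\mathbb C$, with
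$$p_1=1,\quad p_2=\cos\pi\varepsilon,\quad p_3=\cos2\pi\varepsilon,\quad p_4=-1,\quad q=\infty.$$
As $\varepsilon\to0$, the first three points move to a new component. With its node placed at infinity, the ratio $(p_2-p_1)/(p_3-p_1)$ on that component is $\frac14$. Attaching a cylinder to the path $p_1p_2p_3$ alone puts these points at $1,0,-1$ and gives the ratio $\frac12$.

So the continuity assertions of [10, (10.3) and (11.5)] fail as stated in the arXiv version. The discrepancy concerns only components that $\kappa$ forgets, and does not affect the statement of (2.3).

## References

1. W. Abikoff, *The real analytic theory of Teichmüller space*, Lecture Notes in Math. 820, Springer, 1980.
2. E. Arbarello, M. Cornalba & P. Griffiths, *Geometry of algebraic curves II*, Springer, 2011.
3. B.H. Bowditch & D.B.A. Epstein, *Natural triangulations associated to a surface*, Topology 27 (1988), 91–117.
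4. P. Buser, *Geometry and spectra of compact Riemann surfaces*, Progr. Math. 106, Birkhäuser, 1992.
5. B. Farb & D. Margalit, *A primer on mapping class groups*, Princeton UP, 2012.
6. J.L. Harer, *The virtual cohomological dimension of the mapping class group of an orientable surface*, Invent. Math. 84 (1986), 157–176.
7. W.J. Harvey, *Chabauty spaces of discrete groups*, in: Discontinuous groups and Riemann surfaces, Ann. of Math. Studies 79, Princeton UP, 1974.
8. J.H. Hubbard & S. Koch, *An analytic construction of the Deligne–Mumford compactification of the moduli space of curves*, J. Diff. Geom. 98 (2014); arXiv:1301.0062.
9. M. Kontsevich, *Intersection theory on the moduli space of curves and the matrix Airy function*, Comm. Math. Phys. 147 (1992), 1–23.
10. E. Looijenga, *Cellular decompositions of compactified moduli spaces of pointed curves*, in: The moduli space of curves, Progr. Math. 129, Birkhäuser, 1995. All citations refer to arXiv:alg-geom/9412002.
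11. Y. Minsky, *Harmonic maps, length, and energy in Teichmüller space*, J. Diff. Geom. 35 (1992), 151–217.
12. G. Mondello, *Riemann surfaces, ribbon graphs and combinatorial classes*, in: Handbook of Teichmüller theory II, EMS, 2009; arXiv:0705.1792.
13. R.C. Penner & G. McShane, *Stable curves and screens on fatgraphs*, preprint, 2007.
14. K. Rafi, *Thick-thin decomposition for quadratic differentials*, Math. Res. Lett. 14 (2007); arXiv:1407.4789.
15. K. Strebel, *Quadratic differentials*, Ergebnisse der Math. (3) 5, Springer, 1984.
16. S. Wolpert, *Geometry of the Weil–Petersson completion of Teichmüller space*, in: Surveys in Differential Geometry VIII, International Press, 2003.
17. D. Zvonkine, *Strebel differentials on stable curves and Kontsevich's proof of Witten's conjecture*, arXiv:math/0209071.
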